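# Ages are remaining lifetimes: a short proof of the Anderson–Howells stationary distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Howells found the stationary distribution of a population of compartments that enter and leave a system, each carrying a stochastic reaction network. We derive their formula by reading one busy period backwards. This turns the ages of the compartments into their remaining lifetimes, which are independent and exponential. The proof uses no equation for the chemistry, no theorem on Poisson processes and no time-dependent solution. It also gives the stationary distribution when the entry and exit rates depend on the number of compartments.

## 1. The theorem

The model is due to Duso and Zechner [4]. Let $X$, the *chemistry*, be a non-explosive continuous-time Markov chain on a countable set $S$, with jump rates $q(x,y)$ and initial distribution $\mu$. Write $P_\mu(x,t)=\mathbb P(X(t)=x)$.

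Compartments arrive at rate $\kappa_I\ge0$, and each exits at rate $\kappa_E>0$. Each arriving compartment carries its own copy of $X$, independent of the other copies and of all arrival and exit times. Its *content* at age $a$ is the value of that copy at time $a$. Compartments present initially evolve in the same way from their given contents.

Let $N_x(t)$ be the number of compartments with content $x$ at time $t$. Then $N$ is a non-explosive Markov chain on the countable set of vectors $n\in\mathbb Z_{\ge0}^S$ with $|n|:=\sum_x n_x<\infty$. With $e_x$ the unit vector at $x$, its transitions are

$$
\begin{aligned}
n&\to n+e_x &&\text{at rate } \kappa_I\mu(x),\\
n&\to n-e_x &&\text{at rate } \kappa_E n_x,\\
n&\to n-e_x+e_y &&\text{at rate } n_x\,q(x,y).
\end{aligned}
$$

**Theorem 1** (Anderson and Howells [1, Theorem 5.1]). *Put*

$$
\rho=\frac{\kappa_I}{\kappa_E},\qquad
\alpha(x)=\int_0^\infty P_\mu(x,t)\,\kappa_Ee^{-\kappa_Et}\,dt .
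$$

*Then $N$ has exactly one stationary distribution, namely (with $0^0=1$)*

$$
\pi(n)=e^{-\rho}\rho^{|n|}\prod_{x\in S}\frac{\alpha(x)^{n_x}}{n_x!}.
$$

In [1], $S=\mathbb Z_{\ge0}^d$ and $X$ is a mass-action reaction network. The hypothesis there is that $N$ is non-explosive, which is equivalent to ours by Proposition 3(a) below. We assume no irreducibility or recurrence of $X$, no moments of $\mu$ and no positivity of $\alpha$. So Theorem 1 contains the full statement of [1].

## 2. Earlier proofs and what is new

**Balance equations.** Anderson and Howells verify $\pi Q=0$, where $Q$ is the rate matrix of $N$. They obtain an identity for $\alpha$ by integrating the forward equation of $X$ by parts, and they handle the zeros of $\alpha$ by two case analyses. This takes several pages. It is the only proof I know that was written for this model; the sequel [2] concerns explosivity and recurrence. The method is that of Whittle [13] and Kingman [7] for migration processes. The verification can be compressed, but it needs the formula in advance and a balance equation for $\alpha$.

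**Poisson marking.** The simplest earlier route I know treats the compartments as customers in an infinite-server queue. If the system starts empty, the $N_x(t)$ are independent Poisson variables, by Bartlett's theorem [8] or the results of Massey and Whitt [9]. One then shows that the initial state is forgotten and lets $t\to\infty$. The quoted theorem already contains the product form. Its usual proofs use either the conditional uniformity of Poisson arrival times together with Poisson splitting, or generating functionals.

**Insensitivity.** It is classical in queueing theory that the stationary ages, and likewise the remaining lifetimes, are independent given the number of customers; see Kelly [6], Ross [12] and Zachary [15]. These treatments allow general lifetimes. They verify a proposed stationary law on an enlarged state space.

**What is new.** The contribution is the proof in Section 3, together with the extension it yields in Section 4. The idea that time reversal exchanges ages and remaining lifetimes is borrowed from [6, 12]. Reversal of queues goes back to Reich [11], and Fralix and Zwart [5] use reversal for regenerative processes. The observation here is that it suffices to reflect *one busy period, with the contents ignored*. Its symmetry is visible in a one-line density and requires no knowledge of any stationary law. I have not seen Theorem 1 proved in this way.

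The table shows the sense in which the proof is simpler.

| Ingredient | Proof in [1] | Poisson marking | Section 3 |
|---|---|---|---|
| Formula known in advance | yes | no | no |
| Forward equation of $X$, balance equations of $N$ | yes | no | no |
| Case analysis for $\alpha(x)=0$ | yes | no | no |
| Marking or splitting of a Poisson process | no | yes | no |
| Law of $N(t)$ and a limit $t\to\infty$ | no | yes | no |
| Basic theory of positive recurrent chains | yes | no | yes |

The marking proof is also short. The gain over it lies in the ingredients removed rather than in page count, and marking gives the time-dependent law, which our proof does not. On the other hand, our proof does not need Poisson arrivals or independent lifetimes, as Theorem 2 shows.

## 3. Proof of Theorem 1

We use two textbook facts about a non-explosive Markov chain $Z$ on a countable set; see [10, §3.5] or [3, §II.4].

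**(F1)** If $Z$ is irreducible and a probability vector $p$ solves its balance equations, then $Z$ is positive recurrent with stationary distribution $p$.

**(F2)** Suppose that a non-absorbing state $o$ is reachable from every state, and that the return time $R$ to $o$ has finite mean. Then $Z$ has exactly one stationary distribution, namely

$$
z\longmapsto \frac1{\mathbb E_oR}\;\mathbb E_o\int_0^R\mathbf 1\{Z(t)=z\}\,dt .
$$

Fact (F2) is usually stated for irreducible chains. The version above follows because the class of $o$ is closed, while all other states are transient and so carry no stationary mass.

If $\kappa_I=0$, the system eventually empties and stays empty, so the only stationary distribution is $\delta_0=\pi$. Assume from now on that $\kappa_I>0$.

**Step 1: reduce to one busy period.** The count $K=|N|$ is a non-explosive birth–death chain with birth rate $\kappa_I$ and death rate $k\kappa_E$ in state $k$. The probabilities $p_k=e^{-\rho}\rho^k/k!$ satisfy $\kappa_Ip_k=(k+1)\kappa_Ep_{k+1}$. By (F1), $K$ is positive recurrent with stationary distribution $p$.

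Exits lead from every state to $0$, and $N$ and $K$ have the same return time $R$ to $0$. By (F2), $N$ has exactly one stationary distribution $\nu$, and $\nu(0)=p_0=\pi(0)$.

Start the system empty and measure time from the first arrival. The *busy period* $[0,T)$ lasts until the system is next empty. Fix $n$ with $|n|=k\ge1$, and let $J=\{t\in[0,T):K(t)=k\}$, a set of total length $|J|$. Applying (F2) to $N$ and to $K$ gives

$$
\nu(n)=\frac1{\mathbb ER}\;\mathbb E\int_J\mathbf 1\{N(t)=n\}\,dt,
\qquad
p_k=\frac{\mathbb E|J|}{\mathbb ER}.
\tag{1}
$$

**Step 2: reflect it.** Ignore the contents. A busy period involving $m$ compartments has $2m$ events. It is described by the lengths $s_1,\dots,s_{2m-1}$ of the gaps between events, and by the pairing of $\{1,\dots,2m\}$ that joins each arrival to the exit of the same compartment. The pairing determines the number $k_j$ of compartments present in gap $j$. The possible pairings are those with every $k_j\ge1$.

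An arrival has rate $\kappa_I$, and the exit of a specified compartment has rate $\kappa_E$. So a given pairing, with given gap lengths, has probability density

$$
\kappa_I^{\,m-1}\kappa_E^{\,m}\prod_{j=1}^{2m-1}e^{-(\kappa_I+k_j\kappa_E)s_j}.
\tag{2}
$$

The reflection $t\mapsto T-t$ permutes the possible pairings and lists the pairs $(k_j,s_j)$ in the opposite order. This changes neither (2) nor Lebesgue measure on the gap lengths. Hence *the reflected busy period has the same law as the original.*

**Step 3: restore the contents.** For $t\in J$, let $A(t)$ and $D(t)$ list the ages and the remaining lifetimes of the $k$ compartments present, in order of arrival. Take copies $X_1,\dots,X_k$ of $X$ and exponential variables $\xi_1,\dots,\xi_k$ of rate $\kappa_E$, all independent. Define the symmetric function

$$
g(a_1,\dots,a_k)=\mathbb P\big(e_{X_1(a_1)}+\dots+e_{X_k(a_k)}=n\big).
$$

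Then

$$
\mathbb E\int_J\mathbf 1\{N(t)=n\}\,dt
=\mathbb E\int_J g(A(t))\,dt
=\mathbb E\int_J g(D(t))\,dt
=\mathbb E|J|\cdot\mathbb E\,g(\xi_1,\dots,\xi_k).
\tag{3}
$$

The three equalities hold for the following reasons, with Tonelli's theorem justifying each interchange.

1. Condition on the arrival and exit times, which are independent of the copies of $X$.
2. Apply Step 2. The remaining lifetimes at time $t$ are, up to order, the ages at time $T-t$ in the reflected busy period.
3. For fixed $t$, the event $\{t\in J\}$ is determined by the history up to time $t$. Given that history, the remaining lifetimes are independent exponentials of rate $\kappa_E$.

The variables $X_i(\xi_i)$ are independent, and each has law $\alpha$ by the definition of $\alpha$. So $\mathbb E\,g(\xi_1,\dots,\xi_k)$ is a multinomial probability, and (1) and (3) give

$$
\nu(n)=p_k\cdot k!\prod_{x\in S}\frac{\alpha(x)^{n_x}}{n_x!}=\pi(n).
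\qquad\blacksquare
$$

## 4. Rates that depend on the number of compartments

Suppose now that, when $k$ compartments are present, new ones arrive at rate $b_k>0$ and each one exits at rate $c_k>0$. The contents evolve as before. Such kinetics are allowed in the recurrence results of [1, Remark 4.7], but no stationary formula is given for them there. The arrivals need not be Poisson, and the lifetimes need not be independent.

**Theorem 2.** *Suppose that $K$ is non-explosive and positive recurrent, with stationary distribution $p$. Then $N$ has exactly one stationary distribution $\nu$. For $|n|=k$ it is given by*

$$
\nu(n)=p_k\,\mathbb P\big(e_{X_1(L_1)}+\dots+e_{X_k(L_k)}=n\big).
$$

*Here $L_1,\dots,L_k$ are the exit times of the initial compartments in a system started with $k$ labelled compartments, and the $X_i$ are independent copies of $X$, independent of these times.*

*In particular, if $c_j=\kappa_E$ for all $j$, then $\nu(n)=p_k\,k!\prod_x\alpha(x)^{n_x}/n_x!$.*

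**Proof.** Existence, uniqueness, $\nu(0)=p_0$ and (1) follow from (F2) as before. For $i\ge1$, a busy period has the same number $u_i$ of steps $i\to i+1$ as of steps $i+1\to i$. Reflection therefore preserves each $u_i$. The density (2) becomes

$$
c_1\prod_{i\ge1}(b_ic_{i+1})^{u_i}\prod_{j=1}^{2m-1}e^{-(b_{k_j}+k_jc_{k_j})s_j},
$$

which is again invariant under reflection. By the Markov property, given the history up to a time $t\in J$, the list $D(t)$ has the law of $(L_1,\dots,L_k)$. So (3) holds with $L_i$ in place of $\xi_i$, which gives the formula. If every $c_j$ equals $\kappa_E$, the $L_i$ are independent exponentials of rate $\kappa_E$. $\blacksquare$

## 5. Explosivity and recurrence

For completeness we prove the other two general theorems of [1]. Sections 3 and 4 do not depend on them. The arguments are essentially those of [1], except that they do not appeal to the classification of one-dimensional chains in [14].

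Return to the rates $\kappa_I$ and $\kappa_E$, take $S=\mathbb Z_{\ge0}^d$, and allow $X$ to be explosive. In addition, let each compartment split at rate $\kappa_F\ge0$, dividing its content at random. Let each pair of compartments merge at rate $\kappa_C\ge0$, adding their contents. Then $K$ is a birth–death chain with birth rate $\kappa_I+\kappa_Fk$ and death rate $\kappa_Ek+\kappa_C\binom k2$. Between its jumps, the contents evolve independently according to the chemistry.

A chain is *explosive* if it explodes with positive probability from some state. We regard every state as reachable from itself, and absorbing states as positive recurrent.

**Proposition 3** ([1, Theorems 3.3 and 4.5]).

*(a) $N$ is explosive if and only if $X$ is.*

*(b) Suppose that $N$ is non-explosive and $\kappa_E>0$. A state $n$ is (positive) recurrent for $N$ if and only if $n$ is reachable from $0$ and $|n|$ is (positive) recurrent for $K$.*

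**Proof.** (a) Suppose that $X$, started at $x$, explodes before time $t$ with positive probability. Start $N$ at $e_x$. Independently of the chemistry, $K$ has no jump before time $t$ with probability $e^{-(\kappa_I+\kappa_E+\kappa_F)t}>0$. So $N$ is explosive.

Now suppose that $X$ is non-explosive. After $j$ upward steps we have $K\le K(0)+j$. The upward steps of $K$ are therefore dominated by a pure birth process with rates $\kappa_I+\kappa_F(K(0)+j)$. That process does not explode, because the reciprocals of its rates have infinite sum [10, §2.5]. The downward steps outnumber the upward steps by at most $K(0)$, so $K$ does not explode. A bounded time interval thus involves only finitely many runs of the chemistry, each with finitely many jumps. So $N$ is non-explosive.

(b) Any state reachable from a (positive) recurrent state is itself (positive) recurrent. Hence, in a chain where every state leads to $0$, a state $z$ is (positive) recurrent if and only if $0$ is (positive) recurrent and $z$ is reachable from $0$.

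Since $\kappa_E>0$, this applies to both $N$ and $K$, and the two chains have the same return time to $0$. So $n$ is (positive) recurrent for $N$ if and only if $n$ is reachable from $0$ and $0$ is (positive) recurrent for $K$. When $n$ is reachable from $0$ for $N$, so is $|n|$ for $K$. In that case $0$ is (positive) recurrent for $K$ if and only if $|n|$ is. $\blacksquare$
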